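# Global Regularity of 3D Vesicles in Stokes Flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study an inextensible membrane with bending energy immersed in a three-dimensional Stokes flow, with arbitrary viscosity contrast and no surface viscosity. We prove that the problem is locally well-posed and that every vesicle of spherical topology with Willmore energy at most $8\pi$ stays smooth and embedded for all time. It converges smoothly to an equilibrium. No closeness to an equilibrium is assumed, and every reduced volume is covered. Spontaneous curvature is allowed under an explicit energy condition.

## 1. Introduction

A vesicle is a drop enclosed by a lipid membrane that resists bending and locally preserves its area. Vesicles in Stokes flow are a standard model for red blood cells and have been simulated extensively [9, 13, 26]. Their analysis presents three difficulties. The motion is nonlocal, the tension is a Lagrange multiplier determined by the whole shape, and the bending energy is scale invariant, so it can concentrate at points.

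García-Juárez, Kuo, Mori and Strain [8] developed a local theory for the related 3D Peskin problem, in which the membrane resists stretching. In this paper we adapt the outline of that theory to vesicles and combine it with a priori estimates that give global regularity for large data.

### 1.1. Description of the problem

Let $\Gamma(t)\subset\mathbb R^3$ be a closed connected embedded surface with interior $\Omega^+$, exterior $\Omega^-$ and outer normal $n$. The viscosity $\mu$ equals a constant $\mu^\pm>0$ in $\Omega^\pm$. We write $A=\nabla_\Gamma n$, $H=\operatorname{tr}A$, $K=\det A$, and $A^\circ$ for the trace-free part of $A$. The Canham–Helfrich and Willmore energies are
$$\mathcal E=\frac14\int_\Gamma(H-c_0)^2,\qquad W=\frac14\int_\Gamma H^2,$$
where $c_0\in\mathbb R$ is the spontaneous curvature. The $L^2$ gradient of $\mathcal E$ is
$$\mathcal G=-\tfrac12\big(\Delta_\Gamma H+|A^\circ|^2H\big)-c_0K+\tfrac14c_0^2H .$$
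The velocity $u$, pressure $p$ and tension $\sigma$ satisfy
$$\mu\Delta u-\nabla p=0,\quad \nabla\cdot u=0\ \text{ in }\Omega^\pm,\qquad u\to0\ \text{ at infinity},\tag{1.1}$$
$$[\![u]\!]=0,\qquad [\![(2\mu\mathbb Du-pI)n]\!]=\nabla_\Gamma\sigma-(\sigma H+\mathcal G)n\ \text{ on }\Gamma,\tag{1.2}$$
$$\nabla_\Gamma\cdot u=0,\qquad V=u\cdot n\ \text{ on }\Gamma.\tag{1.3}$$
Here $\mathbb Du$ is the symmetric gradient, $[\![\cdot]\!]$ is the interior value minus the exterior one, and $V$ is the normal velocity of $\Gamma(t)$.

Area and volume are conserved, and
$$\frac{d\mathcal E}{dt}=-D,\qquad D:=\int_{\mathbb R^3}2\mu|\mathbb Du|^2\simeq\|\nabla u\|_{L^2}^2.\tag{1.4}$$
For $\rho>0$, the system is invariant under
$$\Gamma\mapsto\rho^{-1}\Gamma(\rho^3t),\qquad (u,p,\sigma)\mapsto(\rho^2u,\rho^3p,\rho^2\sigma)(\rho x,\rho^3t),\qquad c_0\mapsto\rho c_0.\tag{1.5}$$
This scaling preserves $\mathcal E$, so the problem is energy *critical*. Round spheres are stationary and their tension is not unique. We exclude them from now on.

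### 1.2. Main results

A *smooth solution* is a smooth family of embedded surfaces $\Gamma(t)$, $t\in[0,T)$, satisfying (1.1)–(1.3) with $\nabla u,p\in L^2(\mathbb R^3)$.

**Theorem 1.1.** *Let $\Gamma_0$ be a smooth closed connected embedded surface that is not a round sphere. Then (1.1)–(1.3) has a unique maximal smooth solution on an interval $[0,T^*)$, $T^*>0$, with $\Gamma(0)=\Gamma_0$.*

Our main result is the following.

**Theorem 1.2.** *Assume in addition that $\Gamma_0$ is diffeomorphic to $\mathbb S^2$ and that*
$$\sqrt{\mathcal E(\Gamma_0)}+\tfrac12|c_0|\sqrt{|\Gamma_0|}\le\sqrt{8\pi}.\tag{1.6}$$
*Then $T^*=\infty$. As $t\to\infty$, $\Gamma(t)$ converges smoothly to an embedded surface with the same area and volume, on which $\mathcal G+\sigma_\infty H=p_\infty$ for two constants $\sigma_\infty,p_\infty$.*

For $c_0=0$, condition (1.6) reads $W(\Gamma_0)\le8\pi$. By Schygulla's theorem [22], there are embedded spheres with $W<8\pi$ of every reduced volume in $(0,1)$. We make no claim about global existence above the threshold or in higher genus.

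Let us describe the proof. In [8], the frozen-coefficient symbol of the Peskin problem is the product of a positive Stokes mobility and a positive elastic stiffness. This yields sectoriality and gives access to abstract parabolic theory. For a flat vesicle the corresponding product is
$$\frac1{2(\mu^++\mu^-)|\xi|}\cdot\frac{|\xi|^4}2 .$$
We obtain sectoriality by self-adjointness from a similar factorization at the level of operators, and absorb the tension into the mobility. The lifespan is then locally uniform in a space below $H^{7/2}$, which is the regularity that $D$ controls.

The global result rests on two estimates:
$$\|A\|_{L^\infty}^3+\|p\|_{L^2}^2+\|\sigma\|_{L^4}^2\le C(1+D),\tag{1.7}$$
$$\frac{dD}{dt}\le C(1+D)D.\tag{1.8}$$
The first is a statement about a single surface. Its bound on the tension rules out large tension at a point where curvature concentrates, so any blow-up limit is a Willmore surface and must be flat. The second follows by localizing at the scale $(1+D)^{-1/3}$, where (1.7) makes the geometry uniformly regular. Since $D$ is integrable in time, (1.8) bounds $D$, as in the classical enstrophy argument for the 2D Navier–Stokes equations.

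### 1.3. Related results

In two dimensions, the tension determination problem and its degeneracy on circles were studied in [14], and local well-posedness for inextensible interfaces was proved in [7]. The work [19] treats stability for curves with bending and stretching.

In three dimensions, Köhne and Lengeler [12, 17] proved local well-posedness for vesicles with surface viscosity. Lengeler [18] proved asymptotic stability of local minimizers in that model, using its gradient flow structure and a Łojasiewicz–Simon inequality. A membrane model with inertia is treated locally in time in [1]. For the 3D Peskin problem, [6] establishes global stability of conformal spheres at critical regularity. These three-dimensional results are local in time or perturbative. To our knowledge, Theorem 1.2 is the first large-data global regularity result for vesicles in a three-dimensional fluid.

The threshold $8\pi$, and the exclusion of bubbles by removing a point singularity and applying Bryant's theorem [4], come from the work of Kuwert and Schätzle on the Willmore flow [15]. Rupp [21] extended that work to a prescribed isoperimetric ratio. Those arguments use localized integral estimates for fourth-order differential equations with at most scalar multipliers. Here (1.7) and (1.8) replace those estimates. We also use Angenent's parameter method [3] and Simon's convergence argument [23].

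### 1.4. Outline

Section 2 reduces the system to an equation for the interface. Section 3 collects notation and geometric facts. Section 4 studies the frozen-coefficient operator, and Section 5 proves Theorem 1.1. Estimates (1.7) and (1.8) are proved in Sections 6 and 7. Section 8 completes the proof of Theorem 1.2.

## 2. Formulation and Reduction to the Interface

Let $\dot H^1=\{\phi\in L^6(\mathbb R^3)^3:\nabla\phi\in L^2\}$, and set
$$a(u,\phi)=\int2\mu\,\mathbb Du:\mathbb D\phi,\qquad b(p,\sigma;\phi)=-\int p\,\nabla\cdot\phi+\int_\Gamma\sigma\,\nabla_\Gamma\cdot\phi .$$
At a fixed time, the equations for $(u,p,\sigma)$ are
$$a(u,\phi)+b(p,\sigma;\phi)=\langle f,\phi\cdot n\rangle\quad\forall\phi\in\dot H^1,\qquad\nabla\cdot u=0,\quad\nabla_\Gamma\cdot u=0,\tag{2.1}$$
with $f=-\mathcal G$.

**Lemma 2.1.** *Let $\Gamma$ be a closed connected $C^2$ surface that is not a round sphere. The saddle-point operator in (2.1) is an isomorphism from $\dot H^1\times L^2(\mathbb R^3)\times H^{1/2}(\Gamma)$ onto its dual. For the solution of (2.1) there are constants $\bar\sigma,\bar p$ such that*
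$$\|f-\bar\sigma H+\bar p\|_{H^{-1/2}}\le C\|\nabla u\|_{L^2}.\tag{2.2}$$
*The constant $C$ is locally uniform with respect to $C^2$ variations of $\Gamma$.*

*Proof.* Let $m$ be the norm of $b(p,\sigma;\cdot)$ on fields tangent to $\Gamma$. Testing with fields that vanish on $\Gamma$ and using Nečas' inequality in $\Omega^\pm$, we find $\bar p$ with $\|p-\bar p1_{\Omega^+}\|_{L^2}\le Cm$.

Every tangent field in $H^{1/2}(\Gamma)$ extends to some $\phi\in\dot H^1$, and $\int_{\Omega^+}\nabla\cdot\phi=0$. Hence $\|\nabla_\Gamma\sigma\|_{H^{-1/2}}\le Cm$, and $\|\sigma-\bar\sigma\|_{H^{1/2}}\le Cm$ for the mean $\bar\sigma$. For all $\phi$ it follows that
$$\Big|b(p,\sigma;\phi)-\int_\Gamma(\bar\sigma H-\bar p)\,\phi\cdot n\Big|\le Cm\|\nabla\phi\|_{L^2}.\tag{2.3}$$
By Alexandrov's theorem, $1$ and $H$ are linearly independent. So the full norm of $b(p,\sigma;\cdot)$ also controls $\bar p$ and $\bar\sigma$, which is the inf-sup condition. The form $a$ is coercive by Korn's inequality, and the first claim follows. For a solution of (2.1) we have $m\le C\|\nabla u\|_{L^2}$, so (2.3) gives (2.2). ∎

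Fix a smooth closed connected surface $\Sigma$ with outer normal $\nu$ and a tubular neighborhood of width $4b_0$. For $|h|<b_0$, let $\Gamma_h$ be the image of $X_h=\mathrm{id}+h\nu$. Choose $\chi\in C_c^\infty(-4b_0,4b_0)$ with $\chi(0)=1$ and $|\chi'|\le1/(2b_0)$. Then
$$\Phi_h(x+r\nu)=x+(r+\chi(r)h(x))\nu,$$
extended by the identity, is a bi-Lipschitz extension of $X_h$.

We pull back (2.1) by $\Phi_h$ and set $T_h\phi=(\phi\cdot n)/(\nu\cdot n)$ on $\Sigma$. The *mobility*
$$\mathcal N(h):H^{-1/2}(\Sigma)\to H^{1/2}(\Sigma)$$
sends $f$ to $T_hv$, where $v$ is the pulled-back velocity produced by the right-hand side $\langle f,T_h\phi\rangle$. It is symmetric and nonnegative. The pulled-back forms are analytic in $\nabla\Phi_h\in L^\infty$ and $\nabla X_h\in C^1$, so $\mathcal N$ is analytic in $h\in C^2$ wherever $\Gamma_h$ is not round.

Let $J$ be the area element of $X_h$ and $\omega=J\,\nu\cdot n$. The derivatives of energy, area and volume with respect to $h$ are $\mathcal E'=\omega\mathcal G$, $\mathrm{Ar}'=\omega H$ and $\mathrm{Vol}'=\omega$. Thus (1.1)–(1.3) becomes
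$$\partial_th=F(h):=-\mathcal N(h)\mathcal E'(h),\qquad D=\langle\mathcal E'(h),\mathcal N(h)\mathcal E'(h)\rangle,\tag{2.4}$$
and (2.2) gives
$$\min_{\alpha,\beta\in\mathbb R}\|f+\alpha\mathrm{Ar}'(h)+\beta\mathrm{Vol}'(h)\|_{H^{-1/2}}^2\le C\langle f,\mathcal N(h)f\rangle.\tag{2.5}$$

## 3. Preliminaries

### 3.1. Notations

For $\delta>0$ and $0<\mathsf v<4\pi/3$, let $\mathcal C$ be the class of smooth embedded spheres with
$$|\Gamma|=4\pi,\qquad|\Omega^+|=\mathsf v,\qquad W\le8\pi-\delta.$$
By Gauss–Bonnet, on this class
$$\int|A^\circ|^2=2W-8\pi\le8\pi-2\delta,\qquad\int|A|^2\le24\pi.$$
In Sections 3, 6 and 7, constants depend only on $\delta,\mathsf v,c_0,\mu^\pm$. We set
$$M=\|\nabla u\|_{L^2}^2+\|p\|_{L^2}^2+\|\sigma\|_{L^4(\Gamma)}^2.$$
The scaling (1.5) multiplies both $M$ and $D$ by $\rho^3$.

### 3.2. Geometric tools

We use the following known results.

**(R1)** Simon's monotonicity formula [24] gives $|\Gamma\cap B_r|\le CWr^2$ for every closed surface and every ball $B_r=B_r(x_0)$, and
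$$\frac{|\Gamma\cap B_r|}{r^2}\le\frac W4+\frac1{2r^2}\int_{\Gamma\cap B_r}|H||x-x_0|.$$
If $W\le8\pi$, Cauchy–Schwarz yields, for $0<\kappa<1$,
$$\frac{|\Gamma\cap B_r|}{r^2}\le\frac W4+C\kappa+C\|H\|_{L^2(\Gamma\cap B_r\setminus B_{\kappa r})}.\tag{3.1}$$

**(R2)** (Lamm–Schätzle [16].) Let $\Gamma\subset\mathbb R^3$ be a smooth embedded sphere with area $4\pi$ and $\int|A^\circ|^2\le8\pi-2\delta$. After a translation, it has a conformal parametrization $f:\mathbb S^2\to\Gamma$ with metric $e^{2w}g_{\mathbb S^2}$ and $\|w\|_{L^\infty}+\|f\|_{W^{2,2}}\le C(\delta)$.

**(R3)** (Väisälä [25].) The two complementary components of an $L$-bi-Lipschitz image of $\mathbb S^2$ in $\mathbb R^3$ are uniform domains, with constant depending only on $L$. Bounded uniform domains are John domains. On a bounded John domain, $\|q-\bar q\|_{L^2}\le C\|\nabla q\|_{H^{-1}}$, where $\bar q$ is the mean and $C$ is controlled by the John constant and the diameter [2].

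**(R4)** (Jonsson–Wallin [11].) A function $\psi$ on a compact Ahlfors 2-regular set in $\mathbb R^3$ has an extension whose squared $H^1(\mathbb R^3)$ norm is at most
$$C\Big(\|\psi\|_{L^2}^2+\iint\frac{|\psi(x)-\psi(y)|^2}{|x-y|^3}\Big),$$
with $C$ controlled by the regularity constants and the diameter.

**(R5)** (Kuwert–Schätzle [15, Section 4].) Let $S$ be a smooth, noncompact, properly embedded Willmore surface with $\int_S|A|^2<\infty$ and $\limsup_{r\to\infty}|S\cap B_r|/(\pi r^2)<2$. Its image under an inversion centered off $S$ extends across the missing point to a smooth closed Willmore surface. By Bryant [4], a Willmore sphere with $W<8\pi$ is round.

### 3.3. Uniform parametrizations

The next lemma is a quantitative form of the Li–Yau inequality.

**Lemma 3.1.** *For $\Gamma\in\mathcal C$, the map $f$ in (R2) is $L$-bi-Lipschitz with $L=L(\delta)$.*

*Proof.* The upper bound follows from the bound on $w$. Suppose that the lower bound fails. Then there are maps $f_k$ and points with $d_k=|x_k-y_k|$ and $|f_k(x_k)-f_k(y_k)|=\varepsilon_kd_k$, where $\varepsilon_k\to0$.

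Consider the mass of $|\nabla^2f_k|^2$ on annuli around $x_k$ and around $y_k$, and the mass of $H^2$ on annuli around $f_k(x_k)$. The total masses are bounded. Divide $(\varepsilon_kd_k,d_k)$ into a growing number of intervals of growing logarithmic length. By the pigeonhole principle we find $r_k$ with $\varepsilon_kd_k\ll r_k\ll d_k$ such that, for each fixed $\kappa$, all three masses between the radii $\kappa r_k$ and $r_k/\kappa$ tend to zero.

Rescale domain and target by $r_k^{-1}$, with $f_k(x_k)$ as the origin of the target. The blow-ups at $x_k$ and at $y_k$ have bounded gradients, and their second derivatives tend to zero in $L^2_{\rm loc}(\mathbb R^2\setminus\{0\})$. Along a subsequence they converge, locally uniformly and in $W^{1,2}_{\rm loc}$, to nondegenerate conformal linear maps. Each contributes area $\pi$ in the unit ball, and their domains are disjoint. Letting $k\to\infty$ and then $\kappa\to0$ in (3.1) gives $2\pi\le(8\pi-\delta)/4$, a contradiction. ∎

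In particular, intrinsic and Euclidean distances are uniformly comparable on surfaces of $\mathcal C$ and on their dilates.

## 4. Frozen-coefficient Semigroup

We take
$$E_0=H^{1/2}(\Sigma),\qquad E_1=H^{7/2}(\Sigma),\qquad E_\gamma=(E_0,E_1)_{11/12,12}=B^{13/4}_{2,12}(\Sigma).$$
Then $E_1\Subset E_\gamma\subset H^{25/8}\subset C^2$. Let $\mathcal U\subset E_\gamma$ be the open set of $h$ with $|h|<b_0$ and $\Gamma_h$ not round.

### 4.1. Nonlinear decomposition

Let $g$ be the metric induced by $X_h$ and $\nabla$ the connection of $\Sigma$. We have $H=-(\omega/J)g^{ab}\nabla_a\nabla_bh$ plus a function of $(x,h,\nabla h)$. Therefore
$$\mathcal E'(h)=\mathcal Q(h)h+R(h),\qquad\mathcal Q(h)w=\nabla_a\nabla_b\Big(\frac{\omega^2}{2J}g^{ab}g^{cd}\nabla_c\nabla_dw\Big)+w.\tag{4.1}$$
The remainder $R(h)$ is polynomial in $\nabla^2h$ and affine in $\nabla^3h$, with coefficients analytic in $(h,\nabla h)$. It is thus analytic from $H^{25/8}$ to $L^2$. The coefficients of $\mathcal Q(h)$ depend analytically on $h$ in the algebra $H^{17/8}\subset C^1$. Equation (2.4) takes the quasilinear form
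$$\partial_th+\mathcal A(h)h=-\mathcal N(h)R(h),\qquad\mathcal A(h)=\mathcal N(h)\mathcal Q(h).\tag{4.2}$$

### 4.2. Sectoriality

**Proposition 4.1.** *For $h\in\mathcal U$, the operator $-\mathcal A(h)$ with domain $E_1$ generates an analytic semigroup on $E_0$.*

*Proof.* The leading coefficients of $\mathcal Q=\mathcal Q(h)$ are continuous, and its symbol is a positive multiple of $|\xi|_g^4$. Terms with derivatives on the coefficients are bounded in $L^2$ by $C\|w\|_{H^{7/2}}$. Freezing coefficients gives
$$\|w\|_{H^4}\le C(\|\mathcal Qw\|_{L^2}+\|w\|_{L^2}).$$
Also $\langle\mathcal Qw,w\rangle\ge\|w\|_{L^2}^2$. By the method of continuity along $sh$, $s\in[0,1]$, the map $\mathcal Q:H^4\to L^2$ is invertible. By symmetry and interpolation, so is $\mathcal Q:H^s\to H^{s-4}$ for $0\le s\le4$.

Let $\Pi=(1-\Delta_\Sigma)^{-1}$ and $\mathcal N_1=\mathcal N(h)+\Pi$. Inequality (2.5) controls $f$ modulo a two-dimensional space, and $\langle f,\Pi f\rangle=\|f\|_{H^{-1}}^2$ controls the remaining part. So $\mathcal N_1$ is coercive on $H^{-1/2}$, and $\langle\mathcal N_1^{-1}w,w'\rangle$ is an equivalent inner product on $E_0$.

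For this inner product, $\mathcal N_1\mathcal Q:E_1\to E_0$ is symmetric, positive and onto. Hence it is self-adjoint and sectorial. The difference $\mathcal N_1\mathcal Q-\mathcal A(h)=\Pi\mathcal Q$ is bounded from $H^{5/2}$ to $E_0$, so it is a lower-order perturbation. ∎

## 5. Local well-posedness

Set $\mathbb E_T=W^{1,12}(0,T;E_0)\cap L^{12}(0,T;E_1)\subset C([0,T];E_\gamma)$. On a Hilbert space, generators of analytic semigroups have maximal $L^q$ regularity on bounded intervals for $1<q<\infty$. We can therefore use the quasilinear theory of [20, Sections 3.5 and 5.1] in the following form.

**Theorem 5.1.** *Let $\mathcal A:\mathcal U\to\mathcal L(E_1,E_0)$ and $\mathcal R:\mathcal U\to E_0$ be smooth, and assume that each $-\mathcal A(h)$ generates an analytic semigroup with domain $E_1$. For every $h_*\in\mathcal U$ there are $T>0$ and a neighborhood $\mathcal O$ of $h_*$ such that $\partial_th+\mathcal A(h)h=\mathcal R(h)$ has a unique solution in $\mathbb E_T$ for each datum in $\mathcal O$. The linearization along this solution, together with the initial trace, is an isomorphism $\mathbb E_T\to L^{12}(0,T;E_0)\times E_\gamma$.*

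By Proposition 4.1, this applies to (4.2).

**Proposition 5.2.** *These solutions are smooth for $t>0$. For each $k$ and $t\in(0,T]$, the norm $\|h(t)\|_{H^k}$ is bounded on compact sets of data in $\mathcal O$. If the datum is smooth, the solution is smooth on $[0,T]$.*

*Proof.* Choose fields $Z_i\in C_c^\infty(\mathbb R^3)^3$ that are tangent to $\Sigma$ and span its tangent planes. Let $\psi_\tau$ be the time-one flow of $Z_\tau=\sum\tau_iZ_i$, and define
$$F(\tau,h)=F(h\circ\psi_\tau^{-1})\circ\psi_\tau.$$
This is the right-hand side obtained in Section 2 from the parametrization $\psi_\tau+h\,\nu\circ\psi_\tau$. For small $\tau$, that parametrization has the bi-Lipschitz extension
$$\Phi_h+(\psi_\tau-\mathrm{id})+\chi h\,(\nu\circ\psi_\tau-\nu),$$
which depends smoothly on $(\tau,h)$. Hence $F(\tau,h)$ has the form (4.2), with coefficients jointly smooth in $(\tau,h)$.

Let $\kappa(t)=t$ or $\kappa(t)=1$. The function $\tilde h(t)=h(t)\circ\psi_{\kappa(t)\tau}$ is continuous in $\tau$ with values in $\mathbb E_T$, and it solves
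$$\partial_t\tilde h=F(\kappa\tau,\tilde h)+\kappa'Z_\tau\tilde h,\qquad\tilde h(0)=h_0\circ\psi_{\kappa(0)\tau}.$$
By Theorem 5.1 and the implicit function theorem, the solution of this equation depends smoothly on $\tau$ and on its datum.

For $\kappa=t$, differentiating at $\tau=0$ shows that $t^kZ_i^kh\in C([0,T];E_\gamma)$, continuously in $h_0$. Since $\sum_iZ_i^k$ is elliptic for even $k$, we obtain spatial smoothness and the stated bounds. For $\kappa=1$ and smooth $h_0$, the same holds without the factor $t^k$.

Finally, differentiating $F(h)\circ\psi_\tau=F(\tau,h\circ\psi_\tau)$ in $\tau$ shows that $F$ is a smooth map on smooth functions. Time regularity then follows from the equation. ∎

The last argument also shows that $u|_\Gamma$ is smooth when $\Gamma$ is. Classical regularity for the Stokes Dirichlet problem makes $u$ and $p$ smooth up to $\Gamma$ from each side. The tangential part of (1.2) then makes $\sigma$ smooth.

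*Proof of Theorem 1.1.* Apply the above with $\Sigma=\Gamma_0$ and $h_*=0$. Near any time $t_0$, a smooth solution is a graph over $\Gamma(t_0)$ that solves (2.4). This gives uniqueness and a maximal solution. ∎

## 6. Uniform estimates

In this section $(u,p,\sigma)$ solves (2.1) with $f=-\mathcal G$ on a fixed surface. We first bound the multipliers without any pointwise information on the curvature.

**Proposition 6.1.** *If $\Gamma\in\mathcal C$, then $M\le C(1+D)$.*

*Proof.* Let $f$ now denote the parametrization in (R2), and translate so that $\Gamma\subset B_R$ with $R\le C$.

*Step 1: the pressure.* By Lemma 3.1 and (R3), $\Omega^+$ and $\Omega^-\cap B_{2R}$ are John domains with uniform constants. In each of them $\nabla p=\mu\Delta u$. We apply (R3) there, and Nečas' inequality outside $B_R$, where $p\in L^2$ fixes the constant. This gives $\bar p$ such that
$$\|p-\bar p1_{\Omega^+}\|_{L^2}\le CD^{1/2}.\tag{6.1}$$

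*Step 2: the oscillation of the tension.* Let $\varphi$ be smooth with mean zero on $\Gamma$. Solve $\Delta_{\mathbb S^2}\zeta=e^{2w}\varphi\circ f$ and define a tangent field $\psi$ by
$$\psi\circ f=e^{-2w}df(\nabla\zeta).$$
By conformality, $\nabla_\Gamma\cdot\psi=\varphi$. We have $\|\nabla\zeta\|_{W^{1,4/3}\cap L^4}\le C\|\varphi\|_{L^{4/3}}$. Moreover $e^{-2w}df=2\,df/|df|^2$ is bounded in $L^\infty\cap W^{1,2}$. Hence
$$\|\psi\circ f\|_{H^{1/2}}\le C\|\psi\circ f\|_{W^{1,4/3}}\le C\|\varphi\|_{L^{4/3}}.$$
By Lemma 3.1 and (R4), $\psi$ extends to $\phi\in H^1(\mathbb R^3)$ with the same bound.

Test (2.1) with $\phi$. Since $\phi\cdot n=0$, the terms containing $\mathcal G$ and $\bar p$ vanish. Thus $|\int_\Gamma\sigma\varphi|\le CD^{1/2}\|\varphi\|_{L^{4/3}}$, and
$$\|\sigma-\bar\sigma\|_{L^4}\le CD^{1/2}.\tag{6.2}$$

*Step 3: the two constants.* Let $\phi\in C_c^2(B_{2R})$. Under the deformation $\mathrm{id}+\varepsilon\phi$, the derivative of $H$ is bounded by $C(|\nabla^2\phi|+|A||\nabla\phi|)$. Therefore $|\int_\Gamma\mathcal G\,\phi\cdot n|\le C\|\phi\|_{C^2}$. With (6.1) and (6.2), we get
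$$\Big|\bar\sigma\int_\Gamma\nabla_\Gamma\cdot\phi-\bar p\int_\Gamma\phi\cdot n\Big|\le C(1+D^{1/2})\|\phi\|_{C^2}.$$
It remains to show that the two functionals on the left are linearly independent, uniformly over $\mathcal C$.

If they are not, a sequence $f_k$ converges weakly in $W^{2,2}$, strongly in $W^{1,2}$ and uniformly to a conformal bi-Lipschitz map $f$ for which they are dependent. The fields $\phi\circ f$ are dense in $C(\mathbb S^2)^3$. Hence, in conformal coordinates,
$$\alpha\Delta f=\beta\,\partial_1f\times\partial_2f,\qquad(\alpha,\beta)\ne0.$$
The cross product does not vanish, so $\alpha\neq0$. By elliptic regularity $f$ is a smooth embedding of constant mean curvature, hence a round sphere. But area and volume pass to the limit, and $\mathsf v<4\pi/3$. This contradiction gives $|\bar\sigma|+|\bar p|\le C(1+D^{1/2})$. ∎

We call a state *normalized* if it is obtained from a surface of $\mathcal C$ by (1.5) with $\rho\le1$ and satisfies $\|A\|_{L^\infty}\le1$ and $M\le1$. Its diameter may be arbitrarily large.

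**Lemma 6.2.** *There is $r_0>0$ with the following property. For a normalized state, in a cylinder of size $r_0$ about any of its points, $\Gamma$ is the graph of a function $\eta$ over the tangent plane, and*
$$|\nabla\eta|\le\tfrac1{10},\qquad\|\eta\|_{H^{7/2}}\le C,\qquad\|\mathcal G\|_{H^{-1/2}}\le CM^{1/2}.$$

*Proof.* The curvature bound gives a graph with $\|\eta\|_{C^2}\le C$. Lemma 3.1 excludes other sheets from a smaller cylinder. Test (2.1) with a localized extension of $\zeta n$, where $\zeta\in H^{1/2}$ is supported in the chart. The tension term is $\int\sigma H\zeta$, so we obtain the bound on $\mathcal G$.

It follows that $\Delta_\Gamma H$ is bounded in $H^{-1/2}$. The coefficients of $\Delta_\Gamma$ are Lipschitz and $H$ is bounded. Interpolating the interior $H^1$ and $H^2$ estimates bounds $H$ in $H^{3/2}\subset W^{1,4}$ on a smaller disc.

Now differentiate the graph equation $m^{ab}(\nabla\eta)\partial_{ab}\eta=H$:
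$$m^{ab}\partial_{ab}\partial_c\eta=\partial_cH-(\partial_cm^{ab})\partial_{ab}\eta.$$
The right-hand side is bounded in $L^4$, so $\eta$ is bounded in $W^{3,4}$. The right-hand side is then bounded in $H^{1/2}$. Interpolating the interior $H^2$ and $H^3$ estimates bounds $\nabla\eta$ in $H^{5/2}$, after a last reduction of $r_0$. ∎

**Proposition 6.3.** *If $\Gamma\in\mathcal C$, then $\|A\|_{L^\infty}^3\le C(1+D)$.*

*Proof.* Otherwise there are surfaces in $\mathcal C$ such that $\rho_k=\|A_k\|_{L^\infty}^{-1}$ satisfies $\rho_k^3(1+D_k)\to0$. Apply (1.5) with $\rho=\rho_k$, centered at a maximum point of $|A_k|$. By Proposition 6.1 the rescaled states have $M_k\to0$, so they are normalized for large $k$. Their spontaneous curvatures tend to zero.

By Lemma 6.2 and the compact embedding $H^{7/2}\Subset C^2$, a subsequence converges in $C^2_{\rm loc}$ to a properly embedded surface $S$ with $|A(0)|=1$. The rescaled parametrizations converge to a bi-Lipschitz map of $\mathbb R^2$ onto $S$. Since $\mathcal G_k\to0$ locally in $H^{-1/2}$, the limit solves $\Delta_SH+|A^\circ|^2H=0$. It is smooth by Schauder theory.

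Lower semicontinuity gives $\int_S|A|^2<\infty$ and $\int_S|A^\circ|^2<8\pi$. Pass to the limit in (3.1), then let $r\to\infty$ and $\kappa\to0$. We obtain
$$\limsup_{r\to\infty}\frac{|S\cap B_r|}{\pi r^2}\le2-\frac\delta{4\pi}.$$
By (R5), an inversion takes $S$ to a punctured smooth Willmore sphere. Since $\int|A^\circ|^2$ is conformally invariant, this sphere has $W<8\pi$ and is round. Thus $S$ is a plane, which contradicts $|A(0)|=1$. ∎

Propositions 6.1 and 6.3 prove (1.7).

## 7. Growth of the dissipation

For a normalized state, define
$$B=\|n\cdot\Delta_\Gamma u\|_{L^2(\Gamma)},\qquad Y=\|\nabla u\|_{L^2(\mathbb R^3)}^2+\|\nabla^2u\|_{L^2(\mathbb R^3\setminus\Gamma)}^2.$$
Bending dissipates only the normal quantity $B$. The next lemma shows that this suffices to control the whole velocity.

**Lemma 7.1.** *For every $\varepsilon>0$, normalized states satisfy $Y\le\varepsilon B^2+C_\varepsilon D$.*

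*Proof.* *Step 1: a local energy estimate.* Flatten a graph from Lemma 6.2 by $y=(x',x_3-\eta(x'))$. We work in a cylinder $Q$ of fixed size, with halves $Q^\pm$ and middle disc $Q_0$. A subscript $\eta$ marks the transformed derivatives. Set
$$X=(y',\eta),\qquad e^a=\sqrt{\det g}\,g^{ab}\partial_bX,\qquad N=\sqrt{\det g}\,n.$$
For $\phi\in H_0^1(Q)^3$, let
$$\mathcal P(w,q,s,l)[\phi]=\int_Q\big(2\mu\,\mathbb D_\eta w:\mathbb D_\eta\phi-q\operatorname{div}_\eta\phi\big)+\int_{Q_0}\big(s\,e^a\cdot\partial_a\phi+l\,N\cdot\phi\big).$$
As in Lemma 2.1, we test successively with fields that vanish on $Q_0$, with tangent fields and with normal fields. This gives
$$\|q\|_{L^2}+\|s\|_{H^{1/2}}+\|l\|_{H^{-1/2}}\le C\big(\|\mathcal P\|_{H^{-1}}+\|\nabla w\|_{L^2}\big)\tag{7.1}$$
in either of two cases: $q|_{Q^\pm}$ and $s$ have mean zero, or $q$ and $s$ are supported in $\frac12Q$.

If all four unknowns are supported in $\frac12Q$, we can also test with $w$. Korn's inequality and (7.1) then yield
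$$\|\nabla w\|_{L^2}+\|q\|_{L^2}\le C\big(\|\mathcal P\|_{H^{-1}}+\|\operatorname{div}_\eta w\|_{L^2}+\|e^a\cdot\partial_aw\|_{H^{-1/2}}+\|N\cdot w\|_{H^{1/2}}\big).\tag{7.2}$$

*Step 2: tangential derivatives.* Subtract local means and set
$$v=u-\bar u,\qquad q=p-\bar p^\pm,\qquad s=\sigma-\bar\sigma,\qquad l=\mathcal G+\bar\sigma H-\bar p^++\bar p^-.$$
Then $\mathcal P(v,q,s,l)=0$, $\operatorname{div}_\eta v=0$ and $e^a\cdot\partial_av=0$. By (7.1), the norms of $q,s,l$ are at most $C\|\nabla u\|_{L^2(Q)}$.

Apply (7.2) to $\chi\,\partial_c(v,q,s,l)$ for $c=1,2$, where $\chi$ is a cutoff supported in $\frac12Q$ and equal to one on $\frac14Q$. The first three terms on the right consist of commutators of two kinds:

- A derivative falls on a coefficient. This produces a factor $\nabla^2\eta\in H^{3/2}$, which is a multiplier on $L^2(Q)$ and on $H^{\pm1/2}(Q_0)$.
- A derivative falls on $\chi$. In the bulk terms containing $\partial_c\nabla v$ or $\partial_cq$ we integrate by parts in $y_c$, which is allowed because $\mu$ depends only on $y_3$. On $Q_0$ we use $\partial_c:H^{1/2}\to H^{-1/2}$.

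All these commutators are bounded by $C\|\nabla u\|_{L^2(Q)}$. The last term of (7.2) involves only the one-form $\theta=n\cdot\nabla_\Gamma u$. We have thus bounded $\nabla\partial_cv$ and $\partial_cq$ in $L^2(\frac14Q)$.

The divergence equation now controls $N\cdot\partial_3^2v$. The momentum equation controls $\mu|N|^2\partial_3^2v\pm N\partial_3q$, with the sign fixed by the orientation of $N$. Together they control $\partial_3^2v$. Hence
$$\|\nabla^2u\|_{L^2(\frac14Q\setminus Q_0)}\le C\big(\|\nabla u\|_{L^2(Q)}+\|\theta\|_{H^{1/2}(Q_0)}\big).$$

*Step 3: summation.* We sum over a cover with bounded overlap and use interior Stokes estimates away from $\Gamma$. This gives
$$Y\le CD+C\|\theta\|_{L^2(\Gamma)}\|\theta\|_{H^1(\Gamma)}.$$
Now $\operatorname{div}\theta=n\cdot\Delta_\Gamma u+O(|\nabla_\Gamma u|)$ and $\operatorname{curl}\theta=O(|\nabla_\Gamma u|)$. Bochner's identity, with $|K|\le1$, gives
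$$\|\theta\|_{H^1}\le C\big(B+\|\nabla_\Gamma u\|_{L^2(\Gamma)}\big).$$
The trace inequality gives $\|\nabla_\Gamma u\|_{L^2(\Gamma)}^2\le CD^{1/2}Y^{1/2}$. Since $Y$ is finite, Young's inequality completes the proof. ∎

**Proposition 7.2.** *A smooth solution with $\Gamma(t)\in\mathcal C$ satisfies (1.8).*

*Proof.* Fix a time and rescale with $\rho=c(1+D)^{-1/3}$. By (1.7), the state is normalized if $c$ is small. The scaling multiplies $dD/dt$ by $\rho^6$ and $D$ by $\rho^3$. It therefore suffices to prove $dD/dt\le CD$ for normalized states.

By (2.4), $D$ is a smooth function of the surface. We may compute its derivative along any deformation with normal velocity $u\cdot n$. We choose $\Phi_\varepsilon=\mathrm{id}+\varepsilon u$, which is bi-Lipschitz for small $\varepsilon$ and smooth on $\Gamma$.

The number $-D/2$ is the value of
$$\tfrac12a(v,v)+b(q,s;v)+\int_\Gamma\mathcal G\,v\cdot n$$
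at its nondegenerate critical point $(u,p,\sigma)$. Pull this functional back by $\Phi_\varepsilon$. The derivative of the critical value is the derivative of the functional with $(u,p,\sigma)$ held fixed. Using $\nabla\cdot u=0$, we obtain
$$-\frac12\frac{dD}{dt}=\ddot{\mathcal E}+\int_\Gamma\sigma\,\ddot J-\int2\mu\,\mathbb Du:(\nabla u)^2+\int p\operatorname{tr}\big((\nabla u)^2\big).\tag{7.3}$$
Here dots denote $\varepsilon$-derivatives at zero, and $J$ is the area element of $\Phi_\varepsilon|_\Gamma$.

We have $\dot J=\nabla_\Gamma\cdot u=0$ and $|\ddot J|\le C|\nabla_\Gamma u|^2$. Since $M\le1$, the last three terms in (7.3) are bounded by
$$C\|\sigma\|_{L^4}\|\nabla_\Gamma u\|_{L^{8/3}(\Gamma)}^2+C\big(\|\nabla u\|_{L^2}+\|p\|_{L^2}\big)\|\nabla u\|_{L^4}^2\le CY.$$
Here we summed the local Sobolev and trace inequalities.

For the first term, let $u_{;ab}$ be the Hessian on $\Gamma$ of the components of $u$. The deformed mean curvature is
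$$H_\varepsilon=g_\varepsilon^{ab}\,n_\varepsilon\cdot(A_{ab}n-\varepsilon u_{;ab}),$$
and $g_\varepsilon,n_\varepsilon$ are smooth functions of $\varepsilon\nabla_\Gamma u$. Writing $*$ for contractions with coefficients depending smoothly on $n$,
$$\dot H=-n\cdot\Delta_\Gamma u+A*\nabla_\Gamma u,\qquad\ddot H=\nabla_\Gamma u*\nabla_\Gamma^2u+A*\nabla_\Gamma u*\nabla_\Gamma u.$$
Consequently
$$\ddot{\mathcal E}=\int_\Gamma\Big(\tfrac12\dot H^2+\tfrac12(H-c_0)\ddot H+\tfrac14(H-c_0)^2\ddot J\Big)=\tfrac12B^2+I.$$

After a partition of unity, each term of $I$ in a chart is either bounded by $C\int|\partial u|^2$ or has the form $\int m\,\partial u\,\partial^2u$. In the second case $m$ is compactly supported, and $\|m\|_{H^{3/2}}\le C$ by Lemma 6.2. Such a term is at most
$$\|m\,\partial u\|_{H^{1/2}}\|\partial^2u\|_{H^{-1/2}}\le C\|\nabla u\|_{H^1(Q^+)}^2.$$
Summing gives $|I|\le CY$. We conclude that $dD/dt\le-B^2+CY$, and Lemma 7.1 gives $dD/dt\le CD$. ∎

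## 8. Global regularity and convergence

*Proof of Theorem 1.2.* If $D(0)=0$, the solution is stationary and the conclusion follows from (2.2). Otherwise the energy decreases strictly at first, so after a time shift we may assume that (1.6) is strict. Rescale so that $|\Gamma_0|=4\pi$. The inequality
$$\sqrt W\le\sqrt{\mathcal E}+\tfrac12|c_0|\sqrt{|\Gamma|}$$
and (1.4) show that $\Gamma(t)$ stays in a fixed class $\mathcal C$.

**Global existence.** By Proposition 7.2, $\frac d{dt}\log(1+D)\le CD$. Hence
$$1+D(t)\le(1+D(0))\,e^{C\mathcal E(\Gamma_0)},\qquad0\le t<T^*.\tag{8.1}$$
By (1.7) and Lemma 6.2, the surfaces are locally graphs of a fixed size with bounded $H^{7/2}$ norms. Their diameters are bounded. Up to translations, they therefore form a precompact family in $C^2$. Every limit $\Gamma_*$ is embedded, and it is not round because area and volume are fixed.

Given such a limit, choose a smooth $\Sigma$ close enough to it in $C^2$ that $\Gamma_*=\Gamma_{h_*}$ with $h_*\in\mathcal U$. The heights of nearby surfaces of the family are bounded in $E_1$. By interpolation, those sufficiently close in $C^2$ lie in a compact subset of the neighborhood $\mathcal O$ of Theorem 5.1.

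Finitely many such neighborhoods cover the family. So there is $T_0>0$ such that the solution continues smoothly for time $T_0$ from every $\Gamma(t)$, and $T^*=\infty$. Proposition 5.2 also bounds every derivative of the curvature uniformly in time.

**Subconvergence.** The function $D$ is integrable, and $dD/dt\le C$ by (1.8) and (8.1). Thus $D(t)\to0$. Choose $t_k\to\infty$ and points $x_k$ such that $\Gamma(t_k)-x_k$ converges smoothly to an embedded surface, which we now call $\Sigma$. Its dissipation vanishes, so (2.5) gives
$$\mathcal E'(0)+\alpha_\infty\mathrm{Ar}'(0)+\beta_\infty\mathrm{Vol}'(0)=0$$
for some constants. This is the equilibrium equation. Moreover $e(t):=\mathcal E(\Gamma(t))-\mathcal E(\Sigma)$ decreases to zero.

**Full convergence.** We use the Łojasiewicz–Simon inequality in the form of [5]. Let $\mathcal X\subset\mathcal Y\subset\mathcal X^*$ be Banach spaces, with the embedding $\mathcal X\subset\mathcal X^*$ given by an inner product. Suppose that $\mathcal L$ has an analytic gradient $\mathcal X\to\mathcal Y$ whose derivative at a critical point $z_0$ is Fredholm of index zero. Then for some $\vartheta\in(0,\frac12]$ and all $z$ near $z_0$,
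$$|\mathcal L(z)-\mathcal L(z_0)|^{1-\vartheta}\le C\|\mathcal L'(z)\|_{\mathcal Y}.$$

Take $\mathcal X=H^{7/2}\times\mathbb R^2$, $\mathcal Y=H^{-1/2}\times\mathbb R^2$, $z_0=(0,\alpha_\infty,\beta_\infty)$ and
$$\mathcal L(h,\alpha,\beta)=\mathcal E(h)+\alpha\,(\mathrm{Ar}(h)-4\pi)+\beta\,(\mathrm{Vol}(h)-\mathsf v).$$
By (4.1), the gradient is analytic and its derivative is a compact perturbation of $\mathcal Q(0)\oplus I_{\mathbb R^2}$.

For $t\ge t_k$, write $\Gamma(t)-x_k=\Gamma_{h(t)}$ as long as $\|h\|_{H^{7/2}}$ stays below a small fixed number. Choose $(\alpha,\beta)$ attaining the minimum in (2.5) for $f=\mathcal E'(h)$. Since $\mathrm{Ar}'(0)$ and $\mathrm{Vol}'(0)$ are independent,
$$|\alpha-\alpha_\infty|+|\beta-\beta_\infty|\le C\big(\|h\|_{H^{7/2}}+D^{1/2}\big).$$
For large $k$ the inequality therefore applies and gives $e^{1-\vartheta}\le CD^{1/2}$.

If $e$ vanishes at a finite time, the solution is stationary from then on. Otherwise
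$$\|\partial_th\|_{H^{1/2}}\le CD^{1/2}\le-C\frac d{dt}e^\vartheta.$$
Thus $\|h(t)-h(t_k)\|_{H^{1/2}}\le Ce(t_k)^\vartheta$. The uniform curvature estimates bound $h$ in every $H^m$ while it remains in the neighborhood. By interpolation, for large $k$ it never leaves that neighborhood. Then $\partial_th$ is integrable in $H^{1/2}$ on $[t_k,\infty)$, and $h(t)$ converges in every $H^m$. The limit is embedded and has the same area and volume. It has zero dissipation, so it is an equilibrium by (2.2). ∎
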